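# Exact conditions for the expressivity of quantitative modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komorida, Katsumata, Kupke, Rot and Hasuo proved that a modal logic is expressive if its formulas form an approximating family. We prove a converse and obtain necessary and sufficient conditions for expressivity. For finite families of monotone modalities, under the hypotheses of Theorem 3, expressivity over sets is equivalent to continuity of the modalities. Over analytic spaces it is equivalent to sequential continuity. Sufficiency also holds for non-monotone modalities and in a general class of fibrations. Finally, the logical characterisations of bisimilarity and bisimulation distance hold for all analytic Markov processes with κ labels exactly when κ is below the covering number of the null ideal.

## 1. Previous results and what is new

The main theorems of [1] are two sufficient conditions for expressivity. The *Knaster–Tarski principle* (Thm. IV.5) requires the set of all formulas to be approximating. The *Kleene principle* (Thm. IV.7) requires this at each modal depth, together with stabilisation of the fixed-point iteration at ω. These principles recover the metric theorem of König and Mika-Michalski [2].

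The strongest related results I know are the following.

- Wild and Schröder [3] replace stabilisation by *finitary separability*, an approximate form of finite branching for set functors.
- Forster et al. [4] give sufficient density conditions for functors on quantale-valued metric spaces. These cover non-monotone modalities and tight measures on metric spaces.
- Beohar et al. [5] give a sufficient compatibility condition in a fibrational setting. Guthmann et al. [6] treat heterogeneous conformances between finitely branching coalgebras.
- For Markov processes with countably many labels, logical equivalence is bisimilarity on analytic spaces [7, 8] and on universally measurable spaces [9]. This can fail for uncountably many labels, but is restored by a continuity assumption on transitions [8].
- Luckhardt, Beohar and Kupke [10] treat bisimulation distance on analytic spaces, for expectation-based modalities and countably many actions.

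This paper adds four results.

1. **An exact form of both principles of [1]**, including a converse to the Knaster–Tarski principle (Theorem 1).
2. **Expressivity for measurable coalgebras of an arbitrary functor.** On analytic spaces, sequential continuity of the modalities suffices for a countable logic. No linearity, monotonicity, finite branching, stabilisation or continuity of transitions is assumed (Theorem 2).
3. **A converse quantitative Hennessy–Milner theorem** (Theorem 3). For the modalities it covers, the hypotheses of Theorem 2(a,b) and the finitary separability of [3] are necessary.
4. **The exact number of labels** allowed for Markov processes (Theorem 4). The case of ℵ₁ labels is independent of ZFC.

## 2. Setting and statements

### 2.1 The fibrational framework

Fix an *expressivity situation* [1, Def. III.1]. It consists of:

- a fibration over a category $\mathbb C$, whose fibres are complete lattices and whose reindexing maps preserve meets;
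- a functor $B:\mathbb C\to\mathbb C$;
- an object $\Omega$ with finite powers, and a predicate $\underline\Omega$ above it;
- a set $\Sigma$ of connectives $\Omega^n\to\Omega$ that lift to arrows $\underline\Omega^n\to\underline\Omega$;
- modalities $\tau_\lambda:B\Omega\to\Omega$, for $\lambda\in\Lambda$.

We assume that $\Sigma$ contains a constant. Write $\lambda(f)=\tau_\lambda\circ Bf$. For $S\subseteq\mathbb C(X,\Omega)$ and a predicate $P$ above $X$, put
$$P_S=\mathop{\sqcap}_{s\in S}s^*\underline\Omega,\qquad \mathrm{Obs}(P)=\{h: P\sqsubseteq h^*\underline\Omega\},\qquad \Lambda S=\{\lambda(s):\lambda\in\Lambda,\ s\in S\}.$$

An *algebra* is a set $S$ closed under $\Sigma$, and $\langle V\rangle$ is the algebra generated by $V$. Since connectives lift, $\mathrm{Obs}(P)$ is an algebra. Hence $P_V=P_{\langle V\rangle}=P_{\mathrm{Obs}(P_V)}$. Also $g^*P_S=P_{Sg}$, where $Sg=\{s\circ g:s\in S\}$.

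The *codensity lifting* is $\overline BP=P_{\Lambda\mathrm{Obs}(P)}$. A set $S$ is *approximating* if $P_{\Lambda S}=\overline BP_S$.

A *model* is a coalgebra $c:X\to BX$ with a set $V\subseteq\mathbb C(X,\Omega)$ of propositional atoms. Its *formulas* form the least algebra $L\supseteq V$ with $(\Lambda L)c\subseteq L$. Its *behavioural predicate* is the greatest fixed point $\nu\Phi$ of
$$\Phi(P)=P_V\sqcap c^*\overline BP.$$
The model is *expressive* if $\nu\Phi=P_L$.

For $V=\emptyset$ this is the notion of [1]. In general it is that notion for the functor $\Omega^V\times B$, whenever this exists, with the projections as extra modalities.

The algebra $\mathrm{Obs}(\nu\Phi)$ contains $V$ and is closed under $f\mapsto\lambda(f)c$. Thus $\nu\Phi\sqsubseteq P_L$ always holds. In particular, enlarging $\Sigma$ preserves expressivity. Since $L=\langle V\cup(\Lambda L)c\rangle$, we also have
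$$P_L=P_V\sqcap c^*P_{\Lambda L}.\tag{1}$$

**Theorem 1.**

1. Let $L$ be a directed union of approximating sets $S_i$. The model is expressive if and only if $\Phi$ preserves the meet of the $P_{S_i}$.
2. Suppose that $\mathbb C$ has finite products, every non-initial object has a point, and every point $1\to\Omega$ is a constant of $\Sigma$. The following are equivalent:
   - (a) every model is expressive;
   - (b) every algebra is approximating;
   - (c) every finitely generated algebra is approximating, and in each fibre $\overline B$ preserves codirected meets of predicates of the form $P_S$.

### 2.2 Continuity conditions

Now let $\mathbb C$ be $\mathbf{Set}$ or $\mathbf{Meas}$. Let $(\Omega,\rho)$ be a complete separable metric space, with its Borel sets in the second case.

Call $h:X\to\Omega$ *pairwise approximable* from $S$ if, for all $x,y$ and $\varepsilon>0$, some $s\in S$ is within $\varepsilon$ of $h$ at both $x$ and $y$. Call the situation *binary* if:

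- **(B1)** for every algebra $S$, the set $\mathrm{Obs}(P_S)$ consists exactly of the arrows pairwise approximable from $S$;
- **(B2)** there is a ternary $\Sigma$-term $m$ such that any open ball containing two of $a_1,a_2,a_3$ contains $m(a_1,a_2,a_3)$.

Equivalence relations with $\Omega=2$ and Boolean connectives are binary, with $m$ the majority function. The two main quantitative examples have $\Omega=[0,1]$. In the table, $q$ is rational and $\oplus,\ominus$ are truncated addition and subtraction.

| | Predicates | Distance $\underline\Omega=\delta$ | Connectives |
|---|---|---|---|
| *Bisimulation distance* [1, §V] | 1-bounded pseudometrics | $\lvert a-b\rvert$ | $1,\min,\neg,\ominus q$ |
| *Simulation distance* | 1-bounded hemimetrics | $a\ominus b$ | $0,1,\min,\max,\oplus q,\ominus q$ |

Here $\sqsubseteq$ is $\ge$, the lifting $\overline B$ is the Kantorovich lifting, and $P_S(x,y)=\sup_{s\in S}\delta(s(x),s(y))$. Over $\mathbf{Meas}$, arrows must be measurable but distances need not be.

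Both examples are binary, with $\rho$ Euclidean and $m$ the median. For the nontrivial inclusion in (B1), let $h\in\mathrm{Obs}(P_S)$. If $h(x)=h(y)$, use a constant. If $h(x)>h(y)$, choose $s\in S$ with $s(x)-s(y)>h(x)-h(y)-\varepsilon$, negating if necessary in the symmetric case. Take rationals $a,b\in[0,1]$ and $q\in[-1,1]$ within $\varepsilon$ of $h(y)$, $h(x)$ and $h(y)-s(y)$, respectively. Then $\min(b,\max(a,s+q))\in S$ is within $2\varepsilon$ of $h$ at $x$ and $y$.

For $t\in BX$, define the *functional*
$$I_{\lambda,t}:\mathbb C(X,\Omega)\to\Omega,\qquad I_{\lambda,t}(f)=\lambda(f)(t).$$
*Continuity* and *sequential continuity* of a map $F$ on $\mathbb C(X,\Omega)$ refer to pointwise convergence. Call $F$ *dominated* if there is a probability measure $\mu$ on $X$ such that $f_n\to f$ $\mu$-almost everywhere implies $F(f_n)\to F(f)$.

A measurable space is *analytic*, or *universally measurable*, if it is isomorphic to such a subset of a Polish space. Analytic spaces are universally measurable. The cardinal $\operatorname{cov}(\mathcal N)$ is the least number of Lebesgue null sets covering $[0,1]$. It is uncountable.

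**Theorem 2.** In a binary situation, a model $(X,c,V)$ is expressive in each of the following cases.

- (a) All functionals $I_{\lambda,c(x)}$ are continuous.
- (b) They are sequentially continuous, $X$ is analytic, and $\Sigma,\Lambda,V$ are countable.
- (c) They are dominated, $X$ is universally measurable, and $|\Sigma|+|\Lambda|+|V|<\operatorname{cov}(\mathcal N)$.

Part (a) is close to known results [3, 4] and is included for Theorem 3. Parts (b) and (c) apply, for example, to arbitrary measurable Markov kernels with any of these modalities: expectation, entropic risk $\beta^{-1}\log\int e^{\beta f}d\mu$, the Sugeno integral $\sup_r\min(r,\mu\{f\ge r\})$, and variance. Each is continuous under convergence in $\mu$-measure, hence dominated.

For $\Omega=[0,1]$, call $\Lambda$ *shift-linear* if each $t\in BX$ has a number $\gamma(t)\ge0$ such that
$$I_{\lambda,t}(f+r)=I_{\lambda,t}(f)+\gamma(t)r$$
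for all $\lambda$, whenever $r$ is a constant and $f,f+r$ take values in $[0,1]$. Examples are supremum, infimum, expectation, entropic risk, and their discounted versions.

**Theorem 3.** Let $\Lambda$ be finite, and let all functionals be monotone and uniformly continuous for the supremum norm. Consider simulation distance or, if $\Lambda$ is shift-linear, bisimulation distance.

1. Over $\mathbf{Set}$, every model is expressive if and only if every functional is continuous.
2. Over $\mathbf{Meas}$, every model on an analytic space with countably many atoms is expressive if and only if every functional on an analytic space is sequentially continuous.

### 2.3 Markov processes

A *labelled Markov process* is a measurable space with a subprobability kernel $c_a$ for each label $a$. *Bisimilarity* is the largest equivalence $R$ such that $xRy$ implies $c_a(x)(E)=c_a(y)(E)$ for all $a$ and all measurable $R$-closed $E$.

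The logic $\mathrm{PML}_\wedge$ of [1, §VI] has $\top$, conjunction, and $\langle a\rangle_q\varphi$ for rational $q\in[0,1]$. The last holds at $x$ if $c_a(x)(\varphi)>q$. Bisimulation distance and its logic use the modalities $f\mapsto\int f\,dc_a(x)$.

**Theorem 4.** For a cardinal $\kappa$, the following are equivalent.

- (a) $\kappa<\operatorname{cov}(\mathcal N)$.
- (b) In every analytic Markov process with at most $\kappa$ labels, $\mathrm{PML}_\wedge$-equivalence is bisimilarity.
- (c) In every such process, logical distance is bisimulation distance.

The continuum hypothesis gives $\operatorname{cov}(\mathcal N)=\aleph_1$. Martin's axiom with $2^{\aleph_0}>\aleph_1$ gives $\operatorname{cov}(\mathcal N)>\aleph_1$. So for $\kappa=\aleph_1$, both (b) and (c) are independent of ZFC, provided ZFC is consistent.

## 3. Proof of Theorem 1

**Part 1.** Since $\nu\Phi\sqsubseteq P_L$, expressivity is equivalent to $\Phi(P_L)=P_L$. The meet of the $P_{S_i}$ is $P_L$. By approximation and (1),
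$$\mathop{\sqcap}_i\Phi(P_{S_i})=\mathop{\sqcap}_i\big(P_V\sqcap c^*P_{\Lambda S_i}\big)=P_V\sqcap c^*P_{\Lambda L}=P_L.$$
This proves Part 1.

The one-member family $\{L\}$ gives the Knaster–Tarski principle. If $V=\emptyset$ and the sets $S_n$ of formulas of depth at most $n$ are approximating, then $P_{S_n}=\Phi^n(\top)$ by induction. This gives the Kleene principle.

For Part 2, we turn a failure of approximation into a non-expressive model.

**Lemma 5.** Suppose that $\mathbb C$ has finite products and every point of $\Omega$ is a constant. Let $Y,T$ have points, let $V\subseteq\mathbb C(Y,\Omega)$ and $S=\langle V\rangle$, and let $e:T\to BY$. There is a model on $Y\times T$ with atoms $V\pi_1$ that is expressive only if
$$e^*P_{\Lambda S}=e^*\overline BP_S.$$

*Proof.* The chosen points give insertions $j:Y\to Y\times T$ and $i:T\to Y\times T$. Put $c=Bj\circ e\circ\pi_2$. Then
$$\lambda(k)c=\lambda(kj)\,e\,\pi_2\qquad\text{for every }k:Y\times T\to\Omega.$$
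In particular $\lambda(k)cj$ is constant, so $Lj\subseteq S$ by induction on formulas.

Along $i$, atoms become constants and $\lambda(k)c$ becomes $\lambda(kj)e$. Thus $Li\subseteq\langle(\Lambda S)e\rangle$, which gives $e^*P_{\Lambda S}\sqsubseteq i^*P_L$.

Let $h\in\mathrm{Obs}(P_S)$. Since $\nu\Phi\sqsubseteq P_{V\pi_1}=\pi_1^*P_S$, we have $h\pi_1\in\mathrm{Obs}(\nu\Phi)$. Hence $\lambda(h\pi_1)c=\lambda(h)e\pi_2$ also lies in $\mathrm{Obs}(\nu\Phi)$. Reindexing along $i$ and taking the meet over $h,\lambda$ gives $i^*\nu\Phi\sqsubseteq e^*\overline BP_S$.

If $\nu\Phi=P_L$, we obtain $e^*P_{\Lambda S}\sqsubseteq e^*\overline BP_S$. The reverse inequality always holds. ∎

**Part 2.** (b)⇒(a) follows from Part 1.

(a)⇒(b). Let $S$ be an algebra on $Y$. If $Y$ or $BY$ is initial, then $\Lambda S=\Lambda\mathrm{Obs}(P_S)$, because $S$ is nonempty. Otherwise apply Lemma 5 with $V=S$ and $e=\mathrm{id}_{BY}$.

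(b)⇒(c). Let $(P_i)$ be a codirected family of the stated form. Then $S=\bigcup_i\mathrm{Obs}(P_i)$ is an algebra with $P_S=\mathop{\sqcap}_iP_i$. By (b), $\overline BP_S=P_{\Lambda S}=\mathop{\sqcap}_i\overline BP_i$.

(c)⇒(b). Write $S$ as the directed union of its finitely generated subalgebras $S_i$. Then $\overline BP_S=\mathop{\sqcap}_i\overline BP_{S_i}=\mathop{\sqcap}_iP_{\Lambda S_i}=P_{\Lambda S}$. ∎

This yields an exact criterion in the metric setting of [1, §V], without finiteness of $\Lambda$.

**Corollary 6.** For bisimulation distance over $\mathbf{Set}$, suppose that each $f\mapsto\lambda(f)$ preserves uniform convergence. Every model is expressive if and only if the Kantorovich lifting preserves directed suprema of pseudometrics on every set.

*Proof.* The uniform closure of $L$ contains all real constants and is closed under connectives and modalities. Adding those constants therefore does not change $P_L$.

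For a finitely generated algebra $S$, the pseudometric $P_S$ is totally bounded. By [1, Prop. V.5], $S$ is then uniformly dense in $\mathrm{Obs}(P_S)$, so it is approximating. Every pseudometric $d$ equals $P_S$ for $S=\{d(x,-):x\in X\}$. Now apply Theorem 1(2). ∎

## 4. Proof of Theorem 2

Write $f[A:g]$ for the map equal to $g$ on $A$ and to $f$ elsewhere.

The first lemma is the Kakutani–Stone approximation argument, in the majority form of Baker and Pixley [11].

**Lemma 7.** Let $K$ be compact metric, and let $S$ be a nonempty set of continuous maps $K\to\Omega$ closed under $m$. Every continuous $h$ that is pairwise approximable from $S$ is a uniform limit of members of $S$.

*Proof.* Fix $\varepsilon>0$. Call $U\subseteq K$ *good* if some $s\in S$ satisfies $\rho(s,h)<\varepsilon$ on $U$.

If the three pairwise unions of $U_1,U_2,U_3$ are good, then $U_1\cup U_2\cup U_3$ is good: apply $m$ to the three witnesses and use (B2). By induction, if the pairwise unions of $U_1,\dots,U_n$ are good, so is their union. The induction step uses the three sets $U_1$, $U_2$ and $U_3\cup\dots\cup U_n$.

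The sets $W\times W$, with $W$ open and good, cover $K\times K$. Cover $K$ by finitely many sets of diameter below a Lebesgue number of this cover, for the maximum metric. Their pairwise unions are good. Hence $K$ is good. ∎

Next we show that a sequentially continuous functional has σ-compact support, even if it is neither linear nor monotone. The diagonal argument is adapted from the theory of Maharam submeasures; see [12].

We use the Szpilrajn–Marczewski theorem [13, 29.13]. Suppose that $\mathcal M$ is a σ-algebra and every set $A$ has a superset $\hat A\in\mathcal M$ with this property: if $A\subseteq M\in\mathcal M$, then all subsets of $\hat A\setminus M$ lie in $\mathcal M$. Then $\mathcal M$ is closed under the Suslin operation.

**Lemma 8.** Let $X$ be an analytic subset of a Polish space $Z$. Let $F$ be a sequentially continuous map from $\mathbf{Meas}(X,\Omega)$ to a metric space. There are compact sets $K_1\subseteq K_2\subseteq\dots\subseteq X$ such that $F(f)=F(g)$ whenever $f=g$ on $\bigcup_jK_j$.

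*Proof.* Call a Borel set $N\subseteq Z$ *negligible* if $F(f[N:g])=F(f)$ for all $f,g$. Borel subsets and finite unions of negligible sets are negligible. So are Borel sets disjoint from $X$.

*Step 1: countably many tests suffice.* Fix a countable Boolean algebra $\mathcal A$ generating the Borel sets of $Z$, and a countable dense $Q\subseteq\Omega$. Let $\mathcal D$ be the countable set of restrictions to $X$ of $Q$-valued $\mathcal A$-simple maps. Let $\mathcal C$ be the least sequentially closed set containing $\mathcal D$.

For $N\in\mathcal A$, the operation $(f,g)\mapsto f[N:g]$ preserves $\mathcal D$. Treating one variable at a time, it preserves $\mathcal C$. By the monotone class theorem, it preserves $\mathcal C$ for every Borel $N$. Thus $\mathcal C$ contains all measurable $Q$-valued simple maps, and hence all measurable maps.

Enumerate $\mathcal D^2$ as $(f_i,g_i)_{i\ge1}$ and put
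$$\theta(N)=\sum_i2^{-i}\min\{1,\operatorname{dist}(F(f_i[N:g_i]),F(f_i))\}.$$
Sequential continuity in each variable shows that $\theta(N)=0$ exactly when $N$ is negligible. It also gives
$$1_{N_n}\to1_N\text{ pointwise}\quad\Longrightarrow\quad\theta(N_n)\to\theta(N).\tag{2}$$
So countable unions of negligible sets are negligible. Moreover, $\theta$ tends to $0$ along every disjoint sequence. Hence every disjoint family of non-negligible Borel sets is countable.

*Step 2: a Borel support inside $X$.* Let $\mathcal M$ be the completion of the Borel σ-algebra with respect to negligible sets. Given $A\subseteq Z$, take a maximal disjoint family of non-negligible Borel sets missing $A$. The complement $\hat A$ of its union is Borel, and every Borel subset of $\hat A\setminus A$ is negligible.

If $A\subseteq M\in\mathcal M$, it follows that $\hat A\setminus M$ lies in a negligible set. By the Szpilrajn–Marczewski theorem, $\mathcal M$ contains all analytic sets.

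Thus $X_0\subseteq X\subseteq X_0\cup N$ for some Borel $X_0$ and negligible $N$. Since $Z\setminus(X_0\cup N)$ misses $X$, the set $Z\setminus X_0$ is negligible. If $X_0$ is empty, we are done.

*Step 3: compact sets.* Give $X_0$ a finer Polish topology with the same Borel sets [13, 13.1]. Fix a complete metric and a dense sequence. Let $A_{k,n}$ be the complement in $X_0$ of the closed $1/k$-balls around the first $n$ points. Then $A_{k,n}\downarrow\emptyset$ as $n\to\infty$.

Using (2), recursively choose $A_k=A_{k,n_k}$ so that
$$|\theta(A_j\cup\dots\cup A_k)-\theta(A_j\cup\dots\cup A_{k-1})|<2^{-k}\qquad(1\le j\le k).$$
For $j=k$ the second union is empty.

The sets $K_j=X_0\setminus\bigcup_{k\ge j}A_k$ increase with $j$. They are closed and totally bounded in $X_0$, hence compact there and in $Z$. Telescoping and (2) give $\theta(X_0\setminus K_j)\le2^{1-j}$. By (2) again, $X_0\setminus\bigcup_jK_j$ is negligible. So is $Z\setminus\bigcup_jK_j$. ∎

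For uncountable algebras we need two facts.

- **Kellerer's theorem**, in the form of [14, Prop. 2.1]. Let $\mu$ be a Borel probability measure on a Polish space $X$. Let $D\subseteq X^2$ be Borel and null for every probability measure whose two marginals are $\mu$. Then $D\subseteq(N\times X)\cup(X\times N)$ for some $\mu$-null set $N$.
- In a standard Borel probability space, a Borel set of positive measure is not covered by fewer than $\operatorname{cov}(\mathcal N)$ null sets. This is clear if the set contains a point of positive mass. Otherwise its normalised measure is isomorphic to Lebesgue measure [13, 17.41].

**Proposition 9.** Let $S\subseteq\mathbb C(X,\Omega)$ be nonempty and closed under $m$. Let the arrow $h$ be pairwise approximable from $S$, and let $F$ map $\mathbb C(X,\Omega)$ to a metric space. Then $F(h)\in\overline{F[S]}$ in each of these cases:

- (a) $F$ is continuous;
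- (b) $F$ is sequentially continuous, $X$ is analytic, and $S$ is countable;
- (c) $F$ is dominated, $X$ is universally measurable, and $|S|<\operatorname{cov}(\mathcal N)$.

*Proof.* (a) Lemma 7, applied to finite discrete subsets of $X$, puts $h$ in the pointwise closure of $S$.

(b) Embed $X\subseteq Z$ into $Z\times\Omega\times\Omega^S$ by $x\mapsto(x,h(x),(s(x))_{s\in S})$. This is a measurable isomorphism onto an analytic set. We may therefore assume that $h$ and all members of $S$ are continuous.

Take $K_n$ from Lemma 8 and put $K=\bigcup_nK_n$. By Lemma 7, choose $s_n\in S$ within $1/n$ of $h$ on $K_n$. Then $h[K:s_n]\to h$ pointwise, so
$$F(s_n)=F(h[K:s_n])\longrightarrow F(h).$$

(c) Let $\mu$ dominate $F$. By universal measurability, $\mu$ is carried by a standard Borel subspace $X_0\subseteq X$. Give $X_0$ a compatible Polish topology.

The measurable maps $X_0\to\Omega$ form a separable pseudometric space under convergence in measure. Choose a countable $S_0\subseteq S$ that is dense in $S$ in this sense and closed under $m$. For each $s\in S$, some sequence in $S_0$ converges to $s$ on $X_0$ outside a Borel null set $N_s$.

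Consider the Borel set
$$D=\Big\{(x,y)\in X_0^2:\ \inf_{s\in S_0}\max\{\rho(s(x),h(x)),\rho(s(y),h(y))\}>0\Big\}.$$
If $x$ and $y$ avoid every $N_s$, then $S$ and $S_0$ have the same closure when evaluated at $(x,y)$. In that case $(x,y)\notin D$. Therefore
$$D\subseteq\bigcup_{s\in S}\big((N_s\times X_0)\cup(X_0\times N_s)\big).$$

For any probability measure $\pi$ with both marginals $\mu$, this covers $D$ by fewer than $\operatorname{cov}(\mathcal N)$ $\pi$-null sets. Hence $\pi(D)=0$. Kellerer's theorem gives a single Borel null set $N$ such that $h$ is pairwise approximable from $S_0$ on $X_0\setminus N$.

By Lusin's theorem, there are compact sets $K_n\subseteq X_0\setminus N$ with $\mu(K_n)>1-2^{-n}$ on which $h$ and all members of $S_0$ are continuous. Lemma 7 gives $s_n\in S_0$ within $1/n$ of $h$ on $K_n$. By Borel–Cantelli, $s_n\to h$ almost everywhere. Thus $F(s_n)\to F(h)$. ∎

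**Proof of Theorem 2.** The set $L$ is countable in case (b) and has size below $\operatorname{cov}(\mathcal N)$ in case (c).

Let $h\in\mathrm{Obs}(P_L)$ and $\lambda\in\Lambda$. By (B1), $h$ is pairwise approximable from $L$. For states $x,y$, apply Proposition 9 to $S=L$ and $F=(I_{\lambda,c(x)},I_{\lambda,c(y)})$. In case (c), the average of the two dominating measures dominates $F$.

It follows that $\lambda(h)c$ is pairwise approximable from $(\Lambda L)c\subseteq L$. By (B1), $\lambda(h)c\in\mathrm{Obs}(P_L)$. Since also $V\subseteq L$, we get $P_L\sqsubseteq\Phi(P_L)$, and therefore $P_L\sqsubseteq\nu\Phi$. ∎

## 5. Proof of Theorem 3

Sufficiency is Theorem 2(a,b). We prove necessity in both cases together. We may add all real constants to $\Sigma$, since a model that is not expressive for the larger logic is not expressive for the smaller one.

Fix a functional $I=I_{\lambda_0,t}$, with $t\in BX$, that violates the relevant continuity condition. Write $I_\lambda=I_{\lambda,t}$. There are $\varepsilon_0>0$ and a net $f_i\to f$, which is a sequence in case 2, such that $I(f_i)-I(f)$ is always at least $2\varepsilon_0$ or always at most $-2\varepsilon_0$.

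Replacing every modality by $g\mapsto1-\lambda(1-g)$ preserves the hypotheses. If we also negate the atoms of a model, both its logical and its behavioural distance are transposed. So we may assume
$$I(f_i)\ge I(f)+2\varepsilon_0\qquad\text{for all }i.$$

**Step 1: a discontinuity of simple shape.** We find $\eta,\varepsilon>0$, a finite-valued arrow $u\le1-2\eta$, and a decreasing net of sets $A_i$ with empty intersection, such that
$$I(u+\eta1_{A_i})\ge I(u)+\varepsilon\qquad\text{for all }i.\tag{3}$$

By monotonicity and uniform continuity, choose $\eta\in(0,1/4)$ such that $g\le g'+3\eta$ implies $I(g)\le I(g')+\varepsilon_0$. Put
$$A_i=\bigcup_{j\ge i}\{f_j>f+\eta\},\qquad u_k=\min(\eta\lfloor f/\eta\rfloor+k\eta,\ 1-2\eta),\qquad J_k=\inf_iI(u_0[A_i:u_k]).$$
The $A_i$ decrease and have empty intersection. In case 2 they are measurable.

Since $u_0\le f\le u_0+2\eta$, we have $J_0\le I(f)$. For large $k$, we have $u_k=1-2\eta$, so $f_i\le u_0[A_i:u_k]+3\eta$. This gives $J_k\ge I(f)+\varepsilon_0$.

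Hence $J_k<J_{k+1}$ for some $k$. Choose $i_1$ such that $u=u_0[A_{i_1}:u_k]$ satisfies $I(u)<J_{k+1}$. For $i\ge i_1$,
$$u+\eta1_{A_i}\ge u_0[A_i:u_{k+1}].$$
Restricting to these indices gives (3), with $\varepsilon=J_{k+1}-I(u)$.

**Step 2: stabilising all modalities.** Let $R$ be the finite range of $u$. For $v,w\in[0,1]^R$, put
$$\Psi_{\lambda,i}(v,w)=I_\lambda\big((v\circ u)[A_i:w\circ u]\big).$$
For each $\lambda$, these functions are equicontinuous. At each point of the compact set $H=\{v\le w\}\cup\{w\le v\}$, they are monotone in $i$. They therefore converge pointwise on $H$, and hence uniformly on $H$.

Since $\Lambda$ is finite, there is $i_0$ such that
$$|\Psi_{\lambda,i}-\Psi_{\lambda,i_0}|\le\varepsilon/2\quad\text{on }H,\qquad\text{for all }\lambda\text{ and }i\ge i_0.\tag{4}$$

**Step 3: two transitions and an algebra.** For simulation distance, put $r=\gamma=0$. For bisimulation distance, put $r=\eta$ and $\gamma=\gamma(t)$. In both cases,
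$$g\le g'+r\quad\Longrightarrow\quad I_\lambda(g)\le I_\lambda(g')+\gamma r,\tag{5}$$
because $g\le\min(g',1-r)+r$.

Let $Y=R\sqcup R\sqcup X$, and write arrows $Y\to[0,1]$ as triples $s=(v,w,z)$. Let $g_1:X\to Y$ send $x$ to $u(x)$, in the second copy of $R$ if $x\in A_{i_0}$ and in the first copy otherwise. Let $g_2:X\to Y$ be the inclusion. For $t_n=Bg_n(t)$, we have
$$\lambda(s)(t_1)=\Psi_{\lambda,i_0}(v,w),\qquad\lambda(s)(t_2)=I_\lambda(z).$$

Let $S^*$ consist of the triples satisfying
$$\delta(v\circ u,z)\le r\ \text{ on }X,\qquad\delta(w\circ u,z)\le r\ \text{ on some }A_i.$$
This is an algebra. Indeed, the $A_i$ form a decreasing net, and each connective $\sigma$ satisfies $\delta(\sigma(\vec a),\sigma(\vec b))\le\max_k\delta(a_k,b_k)$.

Take $s\in S^*$ and a witnessing index $i\ge i_0$. Monotonicity, (4) and (5) give
$$\Psi_{\lambda,i_0}(v,w)\le\Psi_{\lambda,i_0}(v,v\vee w)\le\Psi_{\lambda,i}(v,v\vee w)+\tfrac\varepsilon2\le I_\lambda(z)+\gamma r+\tfrac\varepsilon2.$$
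For bisimulation distance, the same argument with $v\wedge w$ gives $\Psi_{\lambda,i_0}(v,w)\ge I_\lambda(z)-\gamma r-\varepsilon/2$. In both cases,
$$P_{\Lambda S^*}(t_1,t_2)\le\gamma r+\varepsilon/2.\tag{6}$$

**Step 4: an observation with a larger gap.** Let $\iota:R\to[0,1]$ be the inclusion, and define
$$h_i=(\iota+r,\ \iota+r+\eta,\ u+\eta1_{A_i}),\qquad h=(\iota+r,\ \iota+r+\eta,\ u).$$
These maps take values in $[0,1]$, since $u\le1-2\eta$. Each $h_i$ lies in $S^*$, with witness $A_i$.

Let $V=\{h_i\}_i$ and $S=\langle V\rangle\subseteq S^*$. Since $h_i\to h$ pointwise, $h\in\mathrm{Obs}(P_S)$. By (3), and shift-linearity when $r>0$,
$$\lambda_0(h)(t_1)-\lambda_0(h)(t_2)=I(u+\eta1_{A_{i_0}}+r)-I(u)\ge\gamma r+\varepsilon.$$
Together with (6), this gives $\overline BP_S(t_1,t_2)>P_{\Lambda S}(t_1,t_2)$.

Apply Lemma 5 with $T=\{1,2\}$ discrete and $e(n)=t_n$. The resulting model is not expressive. In case 2, its state space $Y\times T$ is analytic and it has countably many atoms. ∎

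**Relation to finitary separability.** Over $\mathbf{Set}$, the hypothesis of [3] for the Kantorovich extension says the following. Each $t\in BX$ is a limit of finitely supported elements, for the distance $\sup_{\lambda,f}|I_{\lambda,t}(f)-I_{\lambda,t'}(f)|$.

Under the hypotheses of Theorem 3, expressivity forces this property. Indeed, let $X$ be nonempty. The finitely many functionals of $t$ are continuous on the compact cube $[0,1]^X$. So they are determined up to $\varepsilon$ by a nonempty finite set of coordinates. If $p:X\to X$ retracts onto that set, then $t'=Bp(t)$ is finitely supported and within $\varepsilon$ of $t$.

## 6. Proof of Theorem 4

**(a)⇒(c).** Integrals are dominated, so Theorem 2(c) applies.

**(a)⇒(b).** Bisimilar states satisfy the same formulas, by induction. For the converse, let $\equiv$ be logical equivalence. Let $S$ consist of the indicators of the Boolean algebra generated by the extensions of formulas. Then $|S|<\operatorname{cov}(\mathcal N)$.

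Suppose $x\equiv y$ and fix a label $a$. The measures $c_a(x)$ and $c_a(y)$ agree on extensions of formulas. These form a π-system containing the whole space. By the π–λ theorem, the dominated functional
$$F(f)=\int f\,dc_a(x)-\int f\,dc_a(y)$$
vanishes on $S$.

If $E$ is measurable and $\equiv$-closed, then $1_E$ is pairwise approximable from $S$. Proposition 9(c), with $\Omega=2$, gives $F(1_E)=0$. Thus $\equiv$ is a bisimulation.

**Failure of (b) and (c) when $\kappa\ge\operatorname{cov}(\mathcal N)$.** The construction is in the spirit of the counterexample in [8]. Cover $[0,1]$ by Borel null sets $(N_\alpha)_{\alpha<\kappa}$. Use the state space $[0,1]\sqcup\{x,y,z\}$, the labels $\alpha<\kappa$, and one more label $b$. There are $\kappa$ labels in total. Define
$$c_\alpha(w)=\mathrm{Dirac}_z\quad(w\in N_\alpha),\qquad c_b(x)=\mathrm{Leb}_{[0,1]},\qquad c_b(y)=\mathrm{Dirac}_z.$$
All other transition measures are zero.

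In either logic, every formula $\varphi$ satisfies
$$\varphi(w)=\varphi(z)\ \text{ for almost all }w\in[0,1],\qquad\varphi(x)=\varphi(y).$$
We prove this by induction. Connectives preserve both properties. For a modal formula, the first property holds because, for each fixed label, almost every $w$ has the same transition measure as $z$. The second is immediate for a label $\alpha$. For the label $b$, it follows from the first property of the subformula.

So $x$ and $y$ are logically equivalent and have logical distance $0$.

Every state other than $z$ has a transition of mass $1$, while $z$ has none. Hence $\{z\}$ is a bisimilarity class, and $z$ has bisimulation distance $1$ from every other state. In particular, $1_{\{z\}}$ is nonexpansive for that distance. Since $c_b(x)\{z\}=0$ and $c_b(y)\{z\}=1$, the states $x,y$ are not bisimilar and have bisimulation distance $1$. ∎

## 7. Scope of the converse

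Finiteness of $\Lambda$ cannot be dropped from Theorem 3. Take $BX=X^\omega$ with all projections and the supremum as modalities. The supremum does not change the Kantorovich lifting, so Theorem 2(a), applied to the projections, gives expressivity. Yet the supremum is discontinuous.

Atoms cannot be dropped either. For the powerset functor with the discontinuous modality $\frac12\sup$, the map $\Phi$ is a contraction. Every atom-free model is therefore expressive, by [1, Cor. V.9].

I do not know whether shift-linearity can be removed from the bisimulation case of Theorem 3. Without it, Theorem 1 and Corollary 6 still give exact criteria in terms of the lifting.

## References

1. Y. Komorida, S. Katsumata, C. Kupke, J. Rot, I. Hasuo. *Expressivity of quantitative modal logics: categorical foundations via codensity and approximation.* LICS 2021. arXiv:2105.10164.
2. B. König, C. Mika-Michalski. *(Metric) bisimulation games and real-valued modal logics for coalgebras.* CONCUR 2018.
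3. P. Wild, L. Schröder. *Characteristic logics for behavioural hemimetrics via fuzzy lax extensions.* Log. Methods Comput. Sci. 18(2), 2022.
4. J. Forster, S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. *Quantitative Hennessy–Milner theorems via notions of density.* CSL 2023.
5. H. Beohar, S. Gurke, B. König, K. Messing, J. Forster, L. Schröder, P. Wild. *Expressive quantale-valued logics for coalgebras: an adjunction-based approach.* STACS 2024.
6. F. Guthmann, P. Nora, J. Rot, L. Schröder, P. Wild. *Expressive logics for heterogeneous quantitative conformances.* arXiv:2611.36239, 2026.
7. J. Desharnais, A. Edalat, P. Panangaden. *Bisimulation for labelled Markov processes.* Inf. Comput. 179, 2002.
8. F. Clerc, N. Fijalkow, B. Klin, P. Panangaden. *Expressiveness of probabilistic modal logics: a gradual approach.* Inf. Comput. 267, 2019.
9. J. Pachl, P. Sánchez Terraf. *Semipullbacks of labelled Markov processes.* Log. Methods Comput. Sci. 17, 2021.
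10. D. Luckhardt, H. Beohar, C. Kupke. *Expressivity of bisimulation pseudometrics over analytic state spaces.* CALCO 2025.
11. K. Baker, A. Pixley. *Polynomial interpolation and the Chinese remainder theorem for algebraic systems.* Math. Z. 143, 1975.
12. B. Balcar, W. Główczyński, T. Jech. *The sequential topology on complete Boolean algebras.* Fund. Math. 155, 1998.
13. A. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.
14. M. Beiglböck, M. Goldstern, G. Maresch, W. Schachermayer. *Optimal and better transport plans.* J. Funct. Anal. 256, 2009.
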